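\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tp}{\tilde{\partial}}
\newcommand{\po}{\partial^{\circ}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Soundness Tradeoffs for Quantum Locally Testable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wills, Lin and Hsieh showed that the locality $w$ of a quantum locally testable code (qLTC) can be reduced to a constant at the cost of a factor $\poly(w)$ in its soundness, and asked whether a factor $w$ is enough. We show that, for local procedures, the true cost is $\Theta(w\log w)$. First, we give a deterministic weight reduction that turns a CSS code with $N$ qubits, distance $d$ and soundness $\rho$ into one with constant locality, the same dimension, $\OO(Nw^2\log w)$ qubits, distance $\Omega(wd)$ and soundness $\Omega(\rho/(w\log w))$. The length and distance match those of the best published weight reduction. Secondly, we prove that no local procedure achieves better soundness, where a procedure is local if its input and output are related by sparse chain maps and homotopies. In particular, no such procedure can amplify soundness while keeping the locality constant. Finally, we answer a second question of the same authors by amplifying soundness $\rho$ to a constant with locality $\OO(w/\rho)$. This is optimal for local procedures whenever $\rho\geq 1/\poly(w)$.
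\end{abstract}

\section{Introduction}

A quantum code is locally testable when its checks are small and the number of checks that a state violates reflects its distance from the code space. Aharonov and Eldar \cite{AE} introduced these codes with the quantum PCP conjecture in mind. Dinur's proof of the classical PCP theorem \cite{Dinur} alternates between operations that improve one parameter and damage another, and it works because the gains outweigh the losses. It is therefore natural to ask what the corresponding operations on qLTCs cost.

Wills, Lin and Hsieh \cite{WLH} studied three such operations: weight reduction, soundness amplification and distance amplification. The first two trade soundness and locality against each other, and in this paper we determine the rate of that exchange.

\subsection{Overview of Previous Results}

We describe a CSS code by its length $N$, dimension $K$, distance $d$, locality $w$ and soundness $\rho$, all defined in Section \ref{sec:prelim}. In this introduction we assume that there are $\Theta(N)$ checks of each type.

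Quantum weight reduction is due to Hastings \cite{Has16,Has21}. The main theorem of \cite{WLH} follows the soundness through his four steps. Under a hypothesis on the $Z$-distance, it gives constant locality and soundness $\rho/\poly(w)$, for a polynomial of large degree. Hsieh, Li and Lin \cite{HLL} later found a simpler procedure with $\OO(Nw^2\log w)$ qubits and distance $\Omega(wd)$, and Yuan, Baspin and Williamson \cite{YBW} gave one that avoids expanders. The main theorem of \cite{HLL} makes no statement about soundness, and we know of no published bound better than that of \cite{WLH}.

For soundness amplification, Eldar \cite{Eldar} used random products of checks to reach constant soundness with check weight $\OO(w/\rho)$, but the qubit degree and the number of checks pick up polylogarithmic factors in $N$. The procedure of \cite{WLH} has no dependence on $N$. It gives locality $\OO(w/\rho^{1+\delta})$ for any fixed $\delta>0$, and multiplies the number of checks by $\mathrm{polylog}(1/\rho)$. Section 1.4 of \cite{WLH} proposes soundness $\Omega(\rho/w)$ for weight reduction, and locality $\OO(w/\rho)$ for amplification, as the natural targets.

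Meanwhile, the almost good qLTCs of Dinur, Lin and Vidick \cite{DLV} have been followed by asymptotically good ones, due to Gay and Jeronimo \cite{GJ}; see also \cite{CHLT,BLN}. A theorem asserting only that some other code with certain parameters exists now has little content, since one could discard the input and return a good qLTC. A tradeoff construction is of interest as a transformation of the given code, and we state our results in that way.

\subsection{Overview of Our Results}

We call two codes \emph{$R$-locally equivalent} if they are related by chain maps and homotopies with at most $R$ non-zero entries in each row and column (Definition \ref{def:equiv}). This covers adding ancillas, applying shallow CNOT circuits with arbitrary connectivity, and adding redundant checks. Our main result is the following.

\begin{theorem}[Informal]\label{thm:wr}
Every CSS code with $N$ qubits, locality $w$, distance $d$ and soundness $\rho$ is $\poly(w)$-locally equivalent to a CSS code with constant locality, the same dimension, $\OO(Nw^2\log w)$ qubits, distance $\Omega(wd)$ and soundness $\Omega(\rho/(w\log w))$.
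\end{theorem}

The formal version is Lemma \ref{lem:wr}, and Table \ref{tab:compare} compares it with earlier work.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c}
 & Wills--Lin--Hsieh \cite{WLH} & Hsieh--Li--Lin \cite{HLL} & Theorem \ref{thm:wr}\\\hline\hline
Physical Qubits & $N\poly(w)$ & $\OO(Nw^2\log w)$ & $\OO(Nw^2\log w)$\\
Distance & $d/\poly(w)$ & $\Omega(wd)$ & $\Omega(wd)$\\
Soundness & $\rho/\poly(w)$ & not stated & $\Omega\big(\rho/(w\log w)\big)$\\
Hypothesis on Distance & $d_Z=\omega(w_Xw_Z)$ & none & none
\end{tabular}
\caption{Weight reduction to constant locality. All three procedures preserve the dimension. Here $w_X$ and $w_Z$ are the largest check weights of each type.}\label{tab:compare}
\end{table}

The layout of the construction is not new. As in layer codes \cite{WB} and in \cite{LLH,HLL}, each qubit and each check is replaced by a small code, and these are glued together as in Yuan's framework \cite{Yuan}. Our contribution is the choice of the small codes and the analysis of soundness. We build them from bounded-degree two-dimensional coboundary expanders, in such a way that cleaning an error out of one of them increases the syndrome elsewhere by only a constant factor. The losses from the successive stages then add, whereas in \cite{WLH} they multiply.

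Our second result shows that the remaining logarithm is necessary. The proposed scaling $\rho/w$ is therefore false for local procedures.

\begin{theorem}[Informal]\label{thm:lb}
For every sufficiently large $w$ and every $\rho\leq1$, there are CSS codes with locality at most $w$, soundness $\Omega(\rho)$ and linear dimension and distance, such that every locally equivalent code of constant locality has soundness $\OO(\rho/(w\log w))$. This holds even if $R$ is a small power of $N$.
\end{theorem}

The formal version is Lemma \ref{lem:lb}. The procedure may depend on the whole input code and may add any number of qubits. The factor $w$ arises simply because checks can be repeated. The factor $\log w$ arises because an error that has $w-1$ ways to continue at each check must be stretched by a factor of about $\log w$ in any code of bounded degree.

Our third result confirms the other proposal of \cite{WLH}.

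\begin{theorem}[Informal]\label{thm:sa}
Every CSS code with locality $w$ and soundness $\rho\leq1$ has a set of checks with constant soundness and locality $\OO(w/\rho)$. The number of checks grows by only a constant factor.
\end{theorem}

The formal version is Lemma \ref{lem:sa}. By Lemma \ref{lem:lb}, no local procedure does better when $\rho\geq1/\poly(w)$.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} defines soundness and local equivalence, and states the facts on coboundary expanders that we need. Section \ref{sec:wr} gives the weight reduction, Section \ref{sec:lb} the lower bound, and Section \ref{sec:sa} the soundness amplification.

\subsection{Further Directions and Discussion}

Our results concern the cost of transforming codes, and they give no new asymptotic parameter regime. The constants are absolute but very large. The weight reduction is deterministic, whereas the amplification is randomised, and it would be good to derandomise it. We do not improve the distance amplification of \cite{WLH}, and we do not treat longer chain complexes.

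Theorem \ref{thm:lb} is a worst-case statement. It shows that a gap amplification for qLTCs in the style of \cite{Dinur} cannot consist of general-purpose local equivalences if it is to keep the locality constant and control errors of every weight. It does not exclude procedures that exploit extra structure in their input, or that only control errors of linear weight.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum CSS Codes}

All vector spaces are over $\F$ and have a preferred basis, whose elements we call cells. We identify a vector with its support, and a check with the set of qubits on which it acts. A CSS code is a chain complex
\[
C=\Big(C_2\xrightarrow{\ \partial_2=H_Z^T\ }C_1\xrightarrow{\ \partial_1=H_X\ }C_0\Big)
\]
whose cells are the $N_Z$ $Z$-checks, the $N$ qubits and the $N_X$ $X$-checks. Its dimension is $K=\dim H_1(C)$. The distance $d_Z$ is the least weight in $\ker H_X\setminus\im H_Z^T$, the distance $d_X$ is defined symmetrically, and $d=\min(d_X,d_Z)$. The code has locality $w$ if every row and column of $H_X$ and $H_Z$ has weight at most $w$. The dual code $C^*$ is obtained by exchanging $H_X$ and $H_Z$.

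We assume that $w\geq2$ and that no check is empty. Apart from the direct summands introduced in Section \ref{sec:lb}, all codes have checks of both types. Logarithms are to base two and implied constants are absolute. A tilde marks the parameters of an output code.

\subsection{Local Testability}

Let $\sigma_Z$ be the largest number such that
\[
|H_Xu|\geq\sigma_Z\,\mathrm{dist}(u,\ker H_X)\qquad\text{for all }u\in C_1.
\]
Equivalently, every $s\in\im H_X$ has a preimage of weight at most $|s|/\sigma_Z$. Define $\sigma_X$ in the same way from $H_Z$. As in \cite{WLH}, the soundness is the normalised quantity
\[
\rho=\min(\rho_X,\rho_Z),\qquad \rho_Z=\frac{N}{N_X}\sigma_Z,\qquad\rho_X=\frac{N}{N_Z}\sigma_X.
\]
The relation to the operator definition of local testability is given in \cite[Fact 17]{EH}. Taking $u$ to be a single qubit shows that $\sigma_Z$ is at most the largest column weight of $H_X$, and similarly for $\sigma_X$.

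\subsection{Local Equivalence}

A matrix is \emph{$R$-sparse} if each of its rows and columns has weight at most $R$.

\begin{definition}\label{def:equiv}
Codes $C$ and $\tilde C$ are \emph{$R$-locally equivalent} if there are chain maps $F:C\to\tilde C$ and $G:\tilde C\to C$, and maps $g_j:C_j\to C_{j+1}$ and $h_j:\tilde C_j\to\tilde C_{j+1}$ for $j=0,1$, all $R$-sparse, such that
\[
G_1F_1=1+\partial_2g_1+g_0\partial_1,\qquad F_1G_1=1+\tp_2h_1+h_0\tp_1.
\]
\end{definition}

This is the notion of sparse homotopy equivalence (see, for example, \cite{Maskara,Decoders}), imposed only on the qubits so that redundancies among the checks may change. It is preserved by taking duals, and it composes with polynomial growth in $R$. Adjoining ancillas with single-qubit checks is a $1$-local equivalence. Applying a CNOT circuit of depth $t$ is a $2^t$-local equivalence. Appending the rows of $SH_X$ to $H_X$, for an $R$-sparse $S$, is an $(R+1)$-local equivalence. The following estimate is standard.

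\begin{lemma}\label{lem:transfer}
If $C$ and $\tilde C$ are $R$-locally equivalent, then $\tilde K=K$, $\tilde d_Z\geq d_Z/R$ and $1/\tilde\sigma_Z\leq R^2/\sigma_Z+R$. The same holds with $X$ in place of $Z$.
\end{lemma}
\begin{proof}
The maps $F_1$ and $G_1$ induce inverse isomorphisms on first homology, which gives the first two claims. For $s\in\im\tp_1$, choose $y$ with $\partial_1y=G_0s$ and $|y|\leq R|s|/\sigma_Z$. Then $s=\tp_1(F_1y+h_0s)$. Take duals for $X$.
\end{proof}

Our weight reduction has the following form, which Yuan \cite{Yuan} calls a regular height-2 cone.

\begin{definition}\label{def:block}
A \emph{block construction} over $C$ assigns to each cell of $C_j$ a three-term complex with boundary map $\po$, called a block of level $j$. The code $\tilde C$ is the direct sum of the blocks with boundary map $\tp=\po+p$, where:
\begin{enumerate}
\item $p$ is $\OO(1)$-sparse, it strictly lowers the level, and $\tp^2=0$;
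\item each block of level $j$ has $H_j\cong\F$, and blocks of level $0$ and $2$ have $H_1=0$;
\item the maps induced by $p$ from the $H_2$ of level $2$ to the $H_1$ of level $1$, and from there to the $H_0$ of level $0$, are $H_Z^T$ and $H_X$.
\end{enumerate}
\end{definition}

For $u\in\tilde C_1$ we write $u_z$, $u_i$ and $u_x$ for its components in the blocks of a $Z$-check $z$, a qubit $i$ and an $X$-check $x$. If $u_i$ is a cycle or a cocycle of its block, then $[u_i]\in\F$ denotes its class.

\begin{lemma}\label{lem:block}
If every block has at most $S$ cells, then $\tilde C$ is $\OO(S^3)$-locally equivalent to $C$. Moreover, if $u$ vanishes on level $2$ and every $u_i$ is a cycle, then $G_1u=([u_i])_i$. If $u$ vanishes on level $0$ and every $u_i$ is a cocycle, then $F_1^Tu=([u_i])_i$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the direct sum of the homology groups of the blocks. Split each block into boundaries, homology representatives and a complement of the cycles. This gives a block-diagonal inclusion $\iota$ of $\mathcal H$, a projection $\pi$ onto $\mathcal H$, and a map $\eta$ of degree $+1$, with
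\[
\pi\iota=1,\qquad\iota\pi=1+\po\eta+\eta\po,\qquad\eta^2=0,\quad\eta\iota=0,\quad\pi\eta=0.
\]
As there are three levels, $(p\eta)^2p=0$. Put $\Sigma=p+p\eta p$. The homological perturbation lemma \cite{Crainic} states that $\partial'=\pi\Sigma\iota$ is a differential on $\mathcal H$, that $I=\iota+\eta\Sigma\iota$ and $\Pi=\pi+\pi\Sigma\eta$ are chain maps between $(\mathcal H,\partial')$ and $\tilde C$, and that
\[
\Pi I=1,\qquad I\Pi=1+\tp h+h\tp,\qquad\text{where } h=\eta+\eta\Sigma\eta.
\]
The maps $I$, $\Pi$ and $h$ are $\OO(S^3)$-sparse.

By item 2, $\mathcal H_1=C_1$ lies entirely in level $1$. Since $\partial'$ lowers the level, its only non-zero components are those in item 3. Hence $(\mathcal H,\partial')$ is the direct sum of $C$ and a complex that vanishes in degree $1$. Let $F$ be the restriction of $I$ to $C$, let $G$ be $\Pi$ followed by the projection to $C$, and let $g=0$. This is the required equivalence.

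If $u$ vanishes on level $2$, then $\Sigma\eta u$ lies in level $0$, where $H_1=0$. Thus $G_1u=\pi u$. The last claim is dual.
\end{proof}

\subsection{Coboundary Expanders}

A \emph{2-complex} is a graph, possibly with parallel edges, together with a collection of cycles called faces. We write $V$, $E$ and $\mathcal F$ for its vertices, edges and faces, $\partial$ for its boundary maps, and $\delta=\partial^T$.

\begin{fact}[Kaufman, Oppenheim and Weinberger \cite{KOW}]\label{fact:kow}
There is a constant $\kappa$ such that, for every $n\geq1$, one can construct in time $\poly(n)$ a simplicial 2-complex with $n\leq|V|\leq\kappa n$, in which every vertex lies in at most $\kappa$ edges and faces, and such that:
\begin{enumerate}
\item[(E0)] every $f\subseteq V$ satisfies $\min(|f|,|V\setminus f|)\leq\kappa|\delta f|$;
\item[(E1)] for every $u\subseteq E$ there is $f\subseteq V$ with $|u+\delta f|\leq\kappa|\delta u|$.
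\end{enumerate}
\end{fact}

This is the main theorem of \cite{KOW} with coefficients in $\F$. For a fixed large prime $r$, it says that certain three-dimensional coset complexes of $\mathrm{SL}_4(\mathbb F_r[t]/(t^s))$, $s>9$, have bounded degree and uniform coboundary expansion in degrees $0$ and $1$. We take their 2-skeleta. Bounded degree makes the weighted norms of \cite{KOW} comparable to normalised Hamming weights, and the complexes have $\Theta(r^{15s})$ vertices, so consecutive sizes differ by a bounded factor. Bounded-degree two-dimensional coboundary expanders over $\F$ were first constructed by Chapman and Lubotzky \cite{CL}.

Property (E0) implies that the complex is connected with diameter $\OO(\log|V|)$. Property (E1) implies that $H^1=0$, and hence $H_1=0$.

\section{Weight Reduction with Optimal Soundness}\label{sec:wr}

Fix a code $C$ of locality $w$ in which every qubit lies in at most $q_X$ $X$-checks and at most $q_Z$ $Z$-checks, where $1\leq q_X,q_Z\leq w$. We construct the blocks for the checks, then the blocks for the qubits, and then glue them together.

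\subsection{Coning}

The block of a check must contain a prescribed graph and have no first homology. Such cones of size $\OO(M\log M)$, for graphs on $M$ vertices, are used in \cite{HLL}, which builds on a construction of Berdnikov. We need in addition that an almost closed cochain can be corrected with few changes on the prescribed graph.

We start by embedding the graph in an expander. The next lemma is a form of the minor embedding theorem of Krivelevich and Nenadov (see \cite{Kriv}). We reproduce their argument because we need the bound on the sizes of the sets $S_v$.

\begin{lemma}\label{lem:minor}
Let $\Gamma$ be a graph with $M\geq2$ vertices and degree at most $\kappa+1$. In time $\poly(M)$ one can find a complex $Y$ from Fact \ref{fact:kow} with $\OO(M\log M)$ vertices, and disjoint connected vertex sets $S_v$ in $Y$, one for each vertex $v$ of $\Gamma$, such that $|S_v|=\OO(\log M)$ and an edge joins $S_v$ to $S_{v'}$ whenever $v$ and $v'$ are adjacent.
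\end{lemma}
\begin{proof}
Let $Y$ have $n$ vertices and put $\epsilon=1/(3\kappa^2)$. By (E0), every set $S$ with $|S|\leq3n/4$ has at least $\epsilon|S|$ neighbours outside itself. The sets $S_v$ will have size at most $L$, where $L=\OO(\log n)$ does not depend on $M$. We may therefore choose $n=\OO(M\log M)$ with $8ML\leq\epsilon n$.

We maintain a partition of $V(Y)$ into a discarded set $D$, the sets $S_v$ placed so far, and a free set $U$. Initially every vertex is free. While some vertex of $\Gamma$ is unplaced, apply the first possible rule:
\begin{enumerate}
\item If some $S_v$ has no neighbour in $U$, move it into $D$ and declare $v$ unplaced.
\item If some ball $S$ of the graph $Y[U]$ has $|S|\leq|U|/2$ and at most $\epsilon|S|/2$ neighbours in $U\setminus S$, move it into $D$.
\item Choose an unplaced $v$ and a base vertex in $U$. For each placed neighbour $v'$ of $v$, join the base vertex to a neighbour of $S_{v'}$ by a shortest path in $Y[U]$. Let $S_v$ consist of the base vertex and these paths.
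\end{enumerate}
When rule 3 is reached, every ball of $Y[U]$ grows by a factor $1+\epsilon/2$ per step until it contains more than half of $U$. So $Y[U]$ is connected with diameter $\OO(\log n)$, which gives the bound $L$.

Each rule preserves the property that $D$ has at most $\epsilon|D|/2$ neighbours in $U$. If $|D|\leq n/4$ before a step, then $|D|\leq3n/4$ after it. Expansion then gives $\epsilon|D|\leq ML+\epsilon|D|/2$, so in fact $|D|\leq2ML/\epsilon\leq n/4$. In particular $U$ is never empty. The quantity $2|D|+\sum_v|S_v|$ increases at every step, so after at most $2n$ steps all vertices are placed.
\end{proof}

\begin{lemma}\label{lem:cone}
For $\Gamma$ as in Lemma \ref{lem:minor}, one can construct in time $\poly(M)$ a 2-complex $W$ that contains $\Gamma$ as a subgraph and has the following properties.
\begin{enumerate}
\item $W$ has $\OO(M\log M)$ cells, and each cell is incident to $\OO(1)$ others.
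\item $W$ satisfies (E0) and has diameter $\OO(\log M)$.
\item For every $u\subseteq E(W)$ there is $f\subseteq V(W)$ such that $r=u+\delta f$ satisfies
\[
|r\cap E(\Gamma)|=\OO(|\delta u|),\qquad|r|=\OO(|\delta u|\log M).
\]
In particular, $H^1(W)=0$ and $H_1(W)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Y$ and the sets $S_v$ from Lemma \ref{lem:minor}, and identify each $v$ with a vertex of $S_v$. For each edge $e=vv'$ of $\Gamma$, choose a simple path $\gamma_e$ from $v$ to $v'$ inside $S_v\cup S_{v'}$. Each path has length $\OO(\log M)$, and each vertex of $Y$ lies on at most $\kappa+1$ of them.

We join $e$ to $\gamma_e$ by a ladder, using the cellulation of Hastings \cite{Has21}. Let $\gamma_e$ have vertices $v_0,\dots,v_\ell$ and put $J=\lceil\ell/2\rceil-1$. Add a new edge $c_j$ between $v_j$ and $v_{\ell-j}$ for $0\leq j\leq J$, and identify $c_0$ with $e$. For $j<J$, add the face bounded by $c_j$, $c_{j+1}$ and the two edges of $\gamma_e$ between them. Add a last face bounded by $c_J$ and the one or two edges of $\gamma_e$ between its ends. Let $W$ be $Y$ together with all these ladders.

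Item 1 holds because each ladder adds $\OO(1)$ cells at each vertex of its path. Item 2 holds because $W$ has the same vertices as $Y$ and contains all its edges.

For item 3, apply (E1) to the restriction of $u$ to $Y$. This gives $f$ with $|r\cap E(Y)|\leq\kappa|\delta u|$, and we have $\delta r=\delta u$. Call $e$ \emph{bad} if $\gamma_e$ contains an edge of $r$, or if its ladder contains a face of $\delta u$. There are at most $(\kappa(\kappa+1)+1)|\delta u|$ bad edges. If $e$ is not bad, then the faces of its ladder show in turn that $r$ vanishes on $c_J,c_{J-1},\dots,c_0=e$. Each bad edge contributes at most one to $|r\cap E(\Gamma)|$ and $\OO(\log M)$ to $|r|$.
\end{proof}

\subsection{Encoding the Qubits}

Let $B$ be the complex of Fact \ref{fact:kow} for $n=q_Z$, and let $A$ be the underlying graph of the complex for $n=q_X$. We write $a,\alpha$ for vertices and edges of $A$, and $b,\beta,\varphi$ for vertices, edges and faces of $B$. The \emph{patch} $P$ is the CSS code with $Z$-checks $(a,\beta)$ and $(\alpha,\varphi)$, qubits $(a,b)$ and $(\alpha,\beta)$, and $X$-checks $(\alpha,b)$. Its boundary map is
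\begin{align*}
\po(a,\beta)&=(a,\partial\beta)+(\delta a,\beta), & \po(\alpha,\varphi)&=(\alpha,\partial\varphi),\\
\po(a,b)&=(\delta a,b), & \po(\alpha,\beta)&=(\alpha,\partial\beta).
\end{align*}
This is the homological product of the cochain complex of $A$ with the chain complex of $B$, with the top term removed. It has constant locality and $\OO(q_Xq_Z)$ cells.

Since $A$ and $B$ are connected and $H_1(B)=0$, the K\"unneth formula gives $H_1(P)\cong\F$. The vectors
\[
\bar Z_b=\sum_a(a,b),\qquad\bar X_a=\sum_b(a,b)
\]
are cycles and cocycles respectively, and $\langle\bar Z_b,\bar X_a\rangle=1$. Hence the class of a cycle $u$ is $\langle u,\bar X_a\rangle$ for every $a$, and the class of a cocycle $u$ is $\langle u,\bar Z_b\rangle$ for every $b$. The $\bar X_a$ are disjoint, as are the $\bar Z_b$. So a non-trivial cycle has weight at least $q_X$, and a non-trivial cocycle has weight at least $q_Z$.

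\begin{lemma}\label{lem:patch}
Let $u$ be any set of qubits of $P$.
\begin{enumerate}
\item The syndrome $s=\po u$ has a preimage of weight $\OO(|s|\log w)$ that contains only $\OO(|s|)$ qubits of the form $(a,b)$.
\item The syndrome $s=(\po)^Tu$ has a preimage of weight $\OO(|s|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, put $\bar u(a)=\sum_bu(a,b)$ and $\bar s(\alpha)=\sum_bs(\alpha,b)$. Then $\delta\bar u=\bar s$. By (E0), either $\bar u$ or its complement is a set $f$ with $\delta f=\bar s$ and $|f|\leq\kappa|s|$. Fix a vertex $b_0$. The vector $s+\po(f,b_0)$ has weight $\OO(|s|)$, and it has even weight on $\{\alpha\}\times V(B)$ for every $\alpha$. Pair up its elements in each such set and join the pairs by shortest paths in $\{\alpha\}\times E(B)$. These paths, together with $(f,b_0)$, form the required preimage.

For item 2, write $u_a=u(a,\cdot)\subseteq V(B)$ and $u_\alpha=u(\alpha,\cdot)\subseteq E(B)$. Then
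\[
s(\alpha,\cdot)=\delta u_\alpha,\qquad s(a,\cdot)=\delta u_a+\sum_{\alpha\ni a}u_\alpha.
\]
Adding the support of the $X$-check $(\alpha,b)$ to $u$ preserves $s$, changes $u_\alpha$ by $\delta b$, and changes no other $u_{\alpha'}$. By (E1) we may therefore assume that $\sum_\alpha|u_\alpha|\leq\kappa|s|$. It follows that $\sum_a|\delta u_a|\leq(1+2\kappa)|s|$. Adding $\bar X_a$ preserves $s$ and complements $u_a$, so by (E0) we may also assume that $|u_a|\leq\kappa|\delta u_a|$ for every $a$. Now $|u|=\OO(|s|)$.
\end{proof}

\subsection{Gluing}\label{sec:glue}

For each qubit $i$, choose distinct vertices $a_{ix}$ of $A$ for the $X$-checks $x\ni i$, and distinct vertices $b_{iz}$ of $B$ for the $Z$-checks $z\ni i$. Every intersection $x\cap z$ has even size. Partition it into ordered pairs $(i,j)$, and label each pair by $\tau=(x,z,i,j)$. We define two families of graphs.
\begin{itemize}
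\item $\Gamma_x$ contains a copy of the graph of $B$ for each $i\in x$, with vertices $(i,b)$ and edges $(i,\beta)$. For each $\tau=(x,z,i,j)$ it also has an edge $e^x_\tau$ from $(i,b_{iz})$ to $(j,b_{jz})$.
\item $\Gamma_z$ contains a copy of $A$ for each $i\in z$, with vertices $(i,a)$ and edges $(i,\alpha)$. For each $\tau=(x,z,i,j)$ it also has an edge $e^z_\tau$ from $(i,a_{ix})$ to $(j,a_{jx})$.
\end{itemize}
Each vertex meets at most one edge labelled by a pair, so these graphs have degree at most $\kappa+1$. They have $\OO(w^2)$ vertices. Let $W_x$ and $W_z$ be the complexes given by Lemma \ref{lem:cone}. The blocks are as follows.
\begin{itemize}
\item Level $2$: $W_z$, with $Z$-checks on vertices, qubits on edges, $X$-checks on faces, and $\po=\delta$.
\item Level $1$: a copy $P_i$ of the patch.
\item Level $0$: $W_x$, with $Z$-checks on faces, qubits on edges, $X$-checks on vertices, and $\po=\partial$.
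\end{itemize}
The gluing map is $p=p'+p''+p'''$, with components
\begin{align*}
p'&:W_z\to P_i\quad(i\in z), & (i,a)&\mapsto(a,b_{iz}), & (i,\alpha)&\mapsto(\alpha,b_{iz}),\\
p''&:P_i\to W_x\quad(i\in x), & (a_{ix},b)&\mapsto(i,b), & (a_{ix},\beta)&\mapsto(i,\beta),\\
p'''&:W_z\to W_x\quad(\tau=(x,z,i,j)), & (i,a_{ix})&\mapsto e^x_\tau, & e^z_\tau&\mapsto(j,b_{jz}).
\end{align*}
Each component vanishes on the cells not listed. Note that $p$ is $2$-sparse. It vanishes on the cells of $W_z$ outside $\Gamma_z$ and on the patch qubits $(\alpha,\beta)$, while $p^T$ vanishes on the cells of $W_x$ outside $\Gamma_x$.

\begin{lemma}\label{lem:glue}
These data form a block construction over $C$.
\end{lemma}
\begin{proof}
We check that $\tp^2=0$ on each $Z$-check. On the vertex $(i,a)$ of $W_z$, both $p'\po$ and $\po p'$ give $(\delta a,b_{iz})$, and on vertices outside $\Gamma_z$ both vanish. On the check $(a_{ix},\beta)$ of $P_i$, both $p''\po$ and $\po p''$ give $(i,\partial\beta)$ in $W_x$, and on the other $Z$-checks of $P_i$ both vanish in $W_x$.

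It remains to consider the component $p''p'+\po p'''+p'''\po$ from $W_z$ to $W_x$. It can be non-zero only on the ends of an edge $e^z_\tau$ with $\tau=(x,z,i,j)$. Write $v=(i,b_{iz})$ and $v'=(j,b_{jz})$ for the ends of $e^x_\tau$. On $(i,a_{ix})$ the three terms give $v+(v+v')+v'=0$. On $(j,a_{jx})$ they give $v'+0+v'=0$.

The homology conditions follow from Lemma \ref{lem:cone} and from $H_1(P)\cong\F$. The generator of $H_2$ in the block of $z$ is the sum of all vertices of $W_z$. It maps to $\bar Z_{b_{iz}}$ in $P_i$ for each $i\in z$. The cycle $\bar Z_b$ in $P_i$ maps to a single vertex of $W_x$ for each $x\ni i$. So the induced maps are $H_Z^T$ and $H_X$.
\end{proof}

Let $\tilde C$ denote the resulting code.

\subsection{Soundness of the Glued Code}

We construct a light preimage of a given syndrome one level at a time. The first two steps may flip $\OO(\log w)$ qubits per violated check, but only $\OO(1)$ of these are seen by other blocks.

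\begin{lemma}\label{lem:soundZ}
$\tilde\sigma_Z=\Omega\big(\sigma_Z/(q_X\log w)\big)$.
\end{lemma}
\begin{proof}
Let $s=\tp_1u$.

\emph{Step 1.} Nothing is mapped into $W_z$ by $p$, so the component of $s$ in $W_z$ is $\delta u_z$. Apply Lemma \ref{lem:cone} to each $u_z$, and let $f$ and $r^{(1)}$ be the sums of the resulting vertex and edge sets. Then $|r^{(1)}|=\OO(|s|\log w)$. Since $p$ sees only the edges of the graphs $\Gamma_z$, we also have $|pr^{(1)}|=\OO(|s|)$. The vector $u^{(1)}=u+r^{(1)}+\tp_2f$ vanishes on level $2$. Its syndrome is $s^{(1)}=s+\po r^{(1)}+pr^{(1)}$. Here $\po r^{(1)}$ cancels the level $2$ part of $s$, so $|s^{(1)}|=\OO(|s|)$.

\emph{Step 2.} The component of $s^{(1)}$ in $P_i$ is $\po u^{(1)}_i$. Let $r^{(2)}$ be the sum of the preimages of these components given by item 1 of Lemma \ref{lem:patch}. Then $|r^{(2)}|=\OO(|s|\log w)$ and $|pr^{(2)}|=\OO(|s|)$. The vector $u^{(2)}=u^{(1)}+r^{(2)}$ vanishes on level $2$ and is a cycle in every patch. Its syndrome $s^{(2)}$ is supported on the vertices of the complexes $W_x$, and $|s^{(2)}|=\OO(|s|)$.

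\emph{Step 3.} Put $t_i=[u^{(2)}_i]$. Each edge of $W_x$ has two ends, so the parity of $s^{(2)}$ on $W_x$ is
\[
\sum_{i\in x}\langle u^{(2)}_i,\bar X_{a_{ix}}\rangle=(H_Xt)_x.
\]
Hence $|H_Xt|\leq|s^{(2)}|$. By the soundness of $C$, there is $y$ with $H_Xy=H_Xt$ and $|y|=\OO(|s|/\sigma_Z)$. Let $r^{(3)}$ consist of $\bar Z_{b_0}$ in each patch $P_i$ with $i\in y$. Then $|r^{(3)}|\leq\kappa q_X|y|$. The syndrome of $r^{(3)}$ consists of one vertex of $W_x$ for each $i\in x\cap y$. So $s^{(3)}=s^{(2)}+\tp_1r^{(3)}$ is supported on level $0$, has even weight on every $W_x$, and has total weight at most $|s^{(2)}|+q_X|y|$.

\emph{Step 4.} Pair up the vertices of $s^{(3)}$ in each $W_x$, and let $r^{(4)}$ be the sum of shortest paths joining the pairs. Then $\tp_1r^{(4)}=s^{(3)}$ and $|r^{(4)}|=\OO(|s^{(3)}|\log w)$.

The vector $r^{(1)}+r^{(2)}+r^{(3)}+r^{(4)}$ is a preimage of $s$ of weight $\OO\big((1+q_X/\sigma_Z)\,|s|\log w\big)$. The lemma follows because $\sigma_Z\leq q_X$.
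\end{proof}

\begin{lemma}\label{lem:soundX}
$\tilde\sigma_X=\Omega\big(\sigma_X/(q_Z\log w)\big)$.
\end{lemma}
\begin{proof}
Let $s=\tp_2^Tu$. We take the levels in the opposite order. The component of $s$ on the faces of $W_x$ is $\delta u_x$, and $p^T$ sees only the cells of $\Gamma_x$. So Step 1 applies to the complexes $W_x$. For Step 2 we use item 2 of Lemma \ref{lem:patch}, where the whole preimage has weight $\OO(|s|)$. After $\OO(|s|\log w)$ flips and the addition of $X$-stabilisers, we reach a vector $u^{(2)}$ that vanishes on level $0$ and is a cocycle in every patch. Its syndrome $s^{(2)}$ lies on the vertices of the complexes $W_z$ and has weight $\OO(|s|)$.

With $t_i=[u^{(2)}_i]$, the parity of $s^{(2)}$ on $W_z$ is $\sum_{i\in z}\langle u^{(2)}_i,\bar Z_{b_{iz}}\rangle=(H_Zt)_z$. Choose $y$ with $H_Zy=H_Zt$ and $|y|=\OO(|s|/\sigma_X)$. Fix a vertex $a_0$ and flip $\bar X_{a_0}$ in $P_i$ for each $i\in y$. This costs at most $\kappa q_Z|y|$, and it changes the syndrome at one vertex of $W_z$ for each $i\in z\cap y$. The syndrome is now even on every $W_z$, and we remove it with shortest paths. The total weight is $\OO\big((1+q_Z/\sigma_X)\,|s|\log w\big)$, and $\sigma_X\leq q_Z$.
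\end{proof}

\subsection{Weight Reducing a Quantum Locally Testable Code}

\begin{lemma}[Formal Version of Theorem \ref{thm:wr}]\label{lem:wr}
Let $C$ be a CSS code of locality $w$ in which every qubit lies in at most $q_X\leq w$ $X$-checks and at most $q_Z\leq w$ $Z$-checks. In deterministic time $N\poly(w)$ one can compute a CSS code $\tilde C$ that is $\poly(w)$-locally equivalent to $C$ and satisfies:
\begin{enumerate}
\item $\tilde w=\OO(1)$, $\tilde N=\OO(Nq_Xq_Z\log w)$ and $\tilde N_X,\tilde N_Z=\OO(\tilde N)$;
\item $\tilde K=K$;
\item $\tilde d_Z=\Omega(q_Xd_Z)$ and $\tilde d_X=\Omega(q_Zd_X)$;
\item $\tilde\sigma_Z=\Omega\big(\sigma_Z/(q_X\log w)\big)$ and $\tilde\sigma_X=\Omega\big(\sigma_X/(q_Z\log w)\big)$.
\end{enumerate}
In particular, taking $q_X=q_Z=w$ gives $\tilde d=\Omega(wd)$, and if $N_X,N_Z=\Omega(N)$ then $\tilde\rho=\Omega(\rho/(w\log w))$.
\end{lemma}
\begin{proof}
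We use the code of Section \ref{sec:glue}. Its blocks have constant locality and $p$ is $2$-sparse, so $\tilde w=\OO(1)$. No check is empty, so $\tilde N_X,\tilde N_Z=\OO(\tilde N)$. The blocks $P_i$, $W_x$ and $W_z$ have $\OO(q_Xq_Z)$, $\OO(|x|q_Z\log w)$ and $\OO(|z|q_X\log w)$ cells respectively. Since $\sum_x|x|\leq Nq_X$ and $\sum_z|z|\leq Nq_Z$, item 1 follows. The local equivalence and item 2 come from Lemmas \ref{lem:transfer}, \ref{lem:block} and \ref{lem:glue}. Item 4 is Lemmas \ref{lem:soundZ} and \ref{lem:soundX}.

Item 3 is the usual cleaning argument \cite{Yuan}. Let $u$ be a non-trivial $Z$-type logical operator of $\tilde C$. Then $\delta u_z=0$ for each $z$, so $u_z=\delta f_z$ for some $f_z$. By (E0) we may take $|f_z|\leq\kappa|u_z|$. The equivalent operator $u'=u+\tp_2\sum_zf_z$ vanishes on level $2$ and has $|u'|\leq(1+2\kappa)|u|$. Every $u'_i$ is therefore a cycle. By Lemma \ref{lem:block}, $([u'_i])_i=G_1u'$, which is a non-trivial logical operator of $C$. So at least $d_Z$ of the cycles $u'_i$ are non-trivial, and $|u'|\geq q_Xd_Z$. The argument for $\tilde d_X$ is the same, using the complexes $W_x$, cocycles and $F_1^T$.
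\end{proof}

\begin{remark}
The procedure of \cite{HLL} is also a block construction, with blocks of constant size when its input has constant locality. Applying it to $\tilde C$ lowers the check weight to $5$ and the qubit degree to $6$. By Lemmas \ref{lem:transfer} and \ref{lem:block}, this changes the other bounds in Lemma \ref{lem:wr} only by constant factors.
\end{remark}

\section{A Lower Bound on the Loss of Soundness}\label{sec:lb}

We construct a code with many errors that branch slowly but can take a great many routes. In any equivalent code of small locality, a typical such error must be stretched out. This makes it expand too slowly to be compatible with high soundness.

\subsection{Tree Codes}

Fix integers $w\geq3$, $\ell,n\geq1$ and $1\leq t\leq w/3$. We build a rooted tree whose nodes are alternately qubits and checks. The root is a qubit $o$ of depth $0$. A qubit of depth $j$ has two child checks if $\ell$ divides $j$, and one otherwise. If $j<\ell n$, each of these checks has $w-1$ child qubits of depth $j+1$. If $j=\ell n$, the checks are leaves.

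Let $T$ be the code in which each check node is an $X$-check on its neighbours, listed $t$ times. It has no $Z$-checks. Its checks have weight at most $w$, and each qubit lies in at most $3t\leq w$ of them.

\begin{lemma}\label{lem:tree}
The check matrix $H$ of $T$ satisfies $|Hu|\geq t|u|/(8\ell)$ for every $u$. In particular, $H$ is injective and $T$ has no logical qubits.
\end{lemma}
\begin{proof}
Let $\Phi$ be the forest formed by the qubits in $u$ and all their neighbouring check nodes. Every qubit has degree at least $2$ in $\Phi$. So the leaves of $\Phi$ are check nodes, and they are violated. If there are $\lambda$ leaves, then $|Hu|\geq t\lambda$.

Cut $\Phi$ into maximal paths whose interior nodes have degree $2$. There are at most $2\lambda$ such paths. A qubit in the interior of one cannot have depth a positive multiple of $\ell$, since such qubits have degree $3$. A path in a rooted tree ascends and then descends, and each of these two parts contains at most $\ell$ interior qubits. Each path thus contains at most $2\ell+2\leq4\ell$ qubits, and $|u|\leq8\ell\lambda$.
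\end{proof}

\subsection{Soundness of Equivalent Codes}

\begin{lemma}\label{lem:obstruct}
Let $C=T\oplus C'$ for any CSS code $C'$. Suppose that $\tilde C$ has locality $\tilde w$ and is $R$-locally equivalent to $C$, where $2R\ell\leq2^{n/4}$. Then
\[
\tilde\sigma_Z\leq\frac{8\,\tilde w\log\tilde w}{\ell\log(w-1)}.
\]
\end{lemma}
\begin{proof}
Put $L=\ell n\log(w-1)\geq n$ and $m=\lfloor L/(4\log\tilde w)\rfloor$. We will show that
\begin{equation}\label{eq:goal}
m\,\tilde\sigma_Z/\tilde w\leq5n/4.
\end{equation}
Since $\tilde\sigma_Z\leq\tilde w$ and $n\geq4$, this gives $(m+1)\tilde\sigma_Z/\tilde w\leq2n$, which implies the lemma. We may assume that $m\geq1$.

\emph{A random error.} Form a set $u$ of qubits of $T$ as follows. Include the root. For each included qubit and each of its child checks that is not a leaf, include one child of that check, chosen uniformly and independently. Then $|u|\leq\ell2^{n+1}$. The syndrome $s=\partial_1u$ is supported on the leaves, and each check of $C$ lies in $s$ with probability at most $(w-1)^{-\ell n}=2^{-L}$.

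Call two qubits of $\tilde C$ adjacent if they share an $X$-check. Let $B_0$ be the support of row $o$ of $G_1$, and let $B_j$ be the set of qubits within distance $j$ of $B_0$. Then $|B_j|\leq R\tilde w^{2j}$, so at most $R\tilde w^{2m-1}$ $X$-checks meet $B_{m-1}$. Consider the checks of $C$ that appear in the corresponding rows of $F_0$, or in row $o$ of $g_0$. Their number is at most
\[
2R^2\tilde w^{2m-1}<2^{n/2}\,2^{L/2}\leq2^L.
\]
By a union bound, we can fix $u$ so that $s$ contains none of them. Then $(g_0s)_o=0$, and $F_0s$ vanishes on every check that meets $B_{m-1}$.

\emph{A minimal preimage.} We have $F_0s=\tp_1F_1u$. Let $y$ be a preimage of $F_0s$ of least weight, so that
\[
|y|\leq|F_1u|\leq R\ell2^{n+1}\leq2^{5n/4}.
\]
By Definition \ref{def:equiv},
\[
\partial_1G_1y=G_0F_0s=\partial_1G_1F_1u=\partial_1(u+g_0s).
\]
The check matrix of $T$ is injective, so $G_1y$ and $u+g_0s$ agree on the qubits of $T$. In particular $(G_1y)_o=1$, and hence $y$ meets $B_0$.

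\emph{Ball growing.} Put $y_j=y\cap B_j$. Each $y_j$ has least weight in its coset of $\ker\tp_1$, since otherwise $y$ could be made lighter. Thus $|\tp_1y_j|\geq\tilde\sigma_Z|y_j|$. For $j<m$, a check violated by $y_j$ meets $B_{m-1}$, so it is satisfied by $y$. It must then contain a qubit of $y_{j+1}\setminus y_j$. Therefore
\[
\tilde\sigma_Z|y_j|\leq\tilde w\,\big(|y_{j+1}|-|y_j|\big)\qquad(0\leq j<m).
\]
As $|y_0|\geq1$, and $1+\theta\geq2^\theta$ for $\theta\in[0,1]$, we obtain
\[
2^{5n/4}\geq|y_m|\geq(1+\tilde\sigma_Z/\tilde w)^m\geq2^{m\tilde\sigma_Z/\tilde w}.
\]
This proves \eqref{eq:goal}.
\end{proof}

Together, Lemmas \ref{lem:tree} and \ref{lem:obstruct} show that reducing $T$ to constant locality loses a factor $\Omega(t\log w)$ in $\sigma_Z$. Since $q_X=3t$ here, item 4 of Lemma \ref{lem:wr} is tight for every $3\leq q_X\leq w$. We now pass to the normalised soundness and to codes of linear distance.

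\begin{lemma}[Formal Version of Theorem \ref{thm:lb}]\label{lem:lb}
There is a constant $w_0$ with the following property. For all $w\geq w_0$ and $\rho\in(0,1]$, there are $c=c(w,\rho)>0$ and an infinite family of CSS codes with locality $w$, soundness $\Omega(\rho)$, and $K,d,N_X,N_Z=\Theta(N)$, such that every code of locality $\tilde w$ that is $N^c$-locally equivalent to a member of the family has
\[
\tilde\rho=\OO\left(\frac{\rho\,\tilde w^2\log\tilde w}{w\log w}\right).
\]
If that code also has the same qubits and stabiliser group as the original, and $\tilde\rho=\Omega(1)$, then $\tilde w\log\tilde w=\Omega\big((w\log w)/\rho\big)$.
\end{lemma}
\begin{proof}
Let $C'$ be a member of the family of \cite{GJ}, which has constant rate, relative distance, soundness and locality. Let $w_0\geq3$ bound its locality, and let $N'$ be its length. In a code of distance at least $2$, every $X$-type logical operator is supported on qubits that lie in some $X$-check, and similarly for $Z$. So both check matrices of $C'$ have rank $\Theta(N')$, and they have $\Theta(N')$ rows. In particular, $\sigma_X$ and $\sigma_Z$ are $\Omega(1)$ for $C'$.

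Take $t=\lfloor w/3\rfloor$ and $\ell=\lceil w/\rho\rceil$. Let $n$ be the largest integer for which $T$ has at most $N'$ checks, and put
\[
C=T\oplus T^*\oplus C'.
\]
Then $N=\Theta(N')$, and $C$ has the dimension and distance of $C'$. Lemma \ref{lem:tree} gives $\sigma_Z\geq\rho/80$ for $T$, so $C$ has soundness $\Omega(\rho)$.

The code $T$ has at most $(2w)^{\ell n+1}$ checks, so $n=\Omega(\log N/(\ell\log w))$ once $N$ is large. We can therefore choose $c\in(0,1/2)$ such that $2N^c\ell\leq2^{n/4}$ for all large $N$. Applying Lemma \ref{lem:obstruct} to $C$ and to $C^*$ gives
\begin{equation}\label{eq:both}
\max(\tilde\sigma_X,\tilde\sigma_Z)=\OO\left(\frac{\rho\,\tilde w\log\tilde w}{w\log w}\right).
\end{equation}
By Lemma \ref{lem:transfer}, $\tilde d\geq2$ for large $N$, so every qubit of $\tilde C$ lies in some check. Hence $\max(\tilde N_X,\tilde N_Z)\geq\tilde N/(2\tilde w)$ and $\tilde\rho\leq2\tilde w\max(\tilde\sigma_X,\tilde\sigma_Z)$. This proves the first claim.

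If the qubits and stabiliser group are unchanged, then $\tilde N_X\geq\mathrm{rank}\,H_X=\Omega(\tilde N)$. Constant soundness then forces $\tilde\sigma_Z=\Omega(1)$, and the second claim follows from \eqref{eq:both}.
\end{proof}

Fixing $w=w_0$ and letting $\rho\to0$ shows that no local procedure can raise the soundness of every qLTC to a constant while keeping its locality constant.

\section{Soundness Amplification}\label{sec:sa}

As in \cite{Eldar,WLH}, we add products of the existing checks. The procedure of \cite{WLH} uses a separate lossless expander for each scale of syndrome weight, and it repeats this over several rounds. We use one round and one expander. Unique neighbours deal with the light syndromes, and random subgraphs of the same expander deal with all the heavy ones. The following lemma is proved in Section \ref{sec:spread}.

\begin{lemma}\label{lem:spread}
For all integers $m\geq1$ and $D\geq20$, there is an $\OO(D)$-sparse matrix $S$ with $m$ columns and $\OO(m)$ rows such that
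\[
|Ss|\geq\tfrac12\min(D|s|,m)\qquad\text{for all }s\in\F^m.
\]
\end{lemma}

\begin{lemma}[Formal Version of Theorem \ref{thm:sa}]\label{lem:sa}
Let $C$ be a CSS code with soundness $\rho\leq1$, check weight at most $w$ and qubit degree at most $q$. Then $C$ is $\OO(1/\rho)$-locally equivalent to a code with the same qubits and stabiliser group, soundness $\Omega(1)$, check weight $\OO(w/\rho)$, qubit degree $\OO(q/\rho)$, $\tilde N_X=\OO(N_X)$ and $\tilde N_Z=\OO(N_Z)$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma \ref{lem:spread} with $m=N_X$ and $D=\max(20,\lceil1/\rho\rceil)$. Form $\tilde H_X$ by appending the non-zero rows of $SH_X$ to $H_X$. The kernel and the row space are unchanged, and the weights and the number of rows are as claimed. For every $u$,
\[
\frac{|\tilde H_Xu|}{\tilde N_X}=\Omega\left(\min\left(\frac{D|H_Xu|}{N_X},1\right)\right)=\Omega\left(\frac{\mathrm{dist}(u,\ker H_X)}{N}\right),
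\]
because $D\rho\geq1$ and $\mathrm{dist}(u,\ker H_X)\leq N$. Treat $H_Z$ in the same way.
\end{proof}

When $\rho\geq1/\poly(w)$, the last claim of Lemma \ref{lem:lb} gives $\tilde w=\Omega(w/\rho)$. So the locality in Lemma \ref{lem:sa} is optimal for local procedures in this range.

\subsection{Existence of the Matrices for Soundness Amplification}\label{sec:spread}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Put $k_0=\lfloor m/(512D)\rfloor$. We first find a bipartite multigraph with $m$ vertices on each side and degree at most $512D$ such that:
\begin{enumerate}
\item every set of $k\leq k_0$ left vertices has at least $kD/2$ neighbours that are joined to it by exactly one edge;
\item every set of more than $k_0$ left vertices has at least $m/2048$ neighbours.
\end{enumerate}
If $k_0=0$, take the complete bipartite graph. Otherwise take the union of $D$ independent uniformly random perfect matchings. Fix a set of $1\leq k\leq k_0$ left vertices and put $\theta=kD/m\leq1/512$. Reveal its $kD$ edges one at a time, and call an edge a \emph{repeat} if its right end has already appeared. Conditioned on the earlier edges, each edge is a repeat with probability at most $kD/(m-k)\leq2\theta$. The probability that some set of size $k$ has at least $kD/4$ repeats is thus at most
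\[
\left(\frac{em}{k}\right)^k2^{kD}(2\theta)^{kD/4}=\left(32eD\,(32\theta)^{D/4-1}\right)^k\leq\left(512eD\,2^{-D}\right)^k\leq30^{-k}.
\]
The sum over $k$ is less than $1$, so we may fix a multigraph for which none of these events occurs. A set of size $k\leq k_0$ then has at least $3kD/4$ neighbours, of which at most $kD/4$ are met more than once. This gives item 1. A larger set has at least $3k_0D/4\geq m/2048$ neighbours, which gives item 2.

Let $S_0$ be the biadjacency matrix modulo $2$, with columns indexed by the left vertices. By item 1, $|S_0s|\geq D|s|/2$ whenever $|s|\leq k_0$.

Now put $J=2^{16}$. Let $S_1,\dots,S_J$ be independent random matrices with a uniformly random bit at each adjacent pair of vertices and zeros elsewhere. If $|s|>k_0$, then by item 2 at least $32m$ entries of $(S_1s,\dots,S_Js)$ are independent uniform bits. By Hoeffding's inequality, the probability that fewer than $8m$ of them equal $1$ is at most $e^{-4m}$. A union bound over the at most $2^m$ choices of $s$ shows that, for some outcome, this happens for none of them. Stacking $S_0,S_1,\dots,S_J$ gives the required matrix.
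\end{proof}

\end{document}
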